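# The Daugavet equation for Fréchet differentiable maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dantas, Martín and Perreau extended Shvidkoy's lemma to the weak polynomial topology, and deduced that weakly compact polynomials on a space with the Daugavet property satisfy the Daugavet equation. We extend both results from polynomials to arbitrary Fréchet differentiable maps. We also replace weak compactness of the range by a pointwise condition: no derivative fixes a copy of $\ell_1$. These results rest on a local-to-global theorem, which says that a differentiable map is strong Daugavet on every ball if and only if all its derivatives are strong Daugavet operators. Gâteaux differentiability does not suffice in any separable space. We also answer two questions of Dantas, Martín and Perreau in the negative.

## 1. Introduction

Banach spaces are nonzero, and real or complex. We write $B_X$, $S_X$ and $U$ for the closed unit ball, the unit sphere and the open unit ball of $X$. For a map $F$ on $U$, put $\|F\|_\infty=\sup_U\|F\|$.

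Differentiability is always meant over the reals, and derivatives are not assumed to depend continuously on the point. Accordingly, operators denoted by $T$ in Sections 1.2–4 need only be bounded and real-linear.

### 1.1. Previous results

A norm-one operator $G:X\to Y$ is a *Daugavet center* if $\|G+R\|=1+\|R\|$ for every rank-one operator $R:X\to Y$. The space $X$ has the *Daugavet property* if $\mathrm{Id}_X$ is a Daugavet center. For a fixed norm-one $G$, put
$$D(w,\varepsilon)=\{u\in B_X:\ \|w+Gu\|>\|w\|+1-\varepsilon\}\qquad(w\in Y,\ \varepsilon>0).$$
For $G=\mathrm{Id}$ and $\|w\|=1$, this is the set $\{u\in B_X:\|w+u\|>2-\varepsilon\}$.

Shvidkoy [S] proved that these sets are weakly dense in $B_X$ when $X$ has the Daugavet property. He also proved the Daugavet equation for linear operators fixing no copy of $\ell_1$. This linear theory was developed further by Kadets, Shvidkoy and Werner [KSW], and for centers by Bosenko and Kadets [BK].

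The nonlinear problem originates in work of Choi, García, Maestre and Martín [CGMM]. To my knowledge, the best result valid for all spaces with the Daugavet property is the following.

**Theorem (Dantas–Martín–Perreau [DMP]).** *If $G$ is a Daugavet center, the sets $D(w,\varepsilon)$ are dense in $B_X$ for the weak polynomial topology. Consequently $\|G+P\|_\infty=1+\|P\|_\infty$ for every weakly compact polynomial $P:X\to Y$.*

Criteria for particular pairs of bounded maps are given in [BSW]. The results of [KMMW] on Lipschitz maps concern the Lipschitz norm, and hence a different equation.

### 1.2. New results

Define the *smooth topology* of $B_X$ as the topology generated by all continuous functions $B_X\to\mathbb R$ that are Fréchet differentiable on $U$. It is finer than the weak polynomial topology, and strictly finer on $L_1[0,1]$ (Example 7.1).

**Theorem A.** *If $G$ is a Daugavet center, every set $D(w,\varepsilon)$ is dense in $B_X$ for the smooth topology.*

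Call a map $F$ from $U$ to a Banach space *$G$-strong Daugavet* if $F(U\cap D(w,\varepsilon))$ is norm dense in $F(U)$ for all $w\in Y$ and $\varepsilon>0$. For linear maps and $G=\mathrm{Id}$, this is the notion of a strong Daugavet operator from [KSW]; see Section 2.

**Theorem B.** *Let $G:X\to Y$ be a Daugavet center, $Z$ a Banach space and $F:U\to Z$ continuous. Suppose that at every point $a$ outside some $\sigma$-compact subset of $U$, the map $F$ is Fréchet differentiable and $F'(a)$ fixes no copy of $\ell_1$. Then $F$ is $G$-strong Daugavet. If $Z=Y$ and $F$ is bounded, then*
$$\|G+F\|_\infty=1+\|F\|_\infty .$$

In particular, **$X$ has the Daugavet property if and only if $\|\mathrm{Id}+F\|_\infty=1+\|F\|_\infty$ for every bounded Fréchet differentiable $F:U\to X$ whose derivatives fix no copy of $\ell_1$.**

Theorem B covers every Fréchet differentiable map with relatively weakly compact range. Indeed, for each $\delta>0$ and all small $r$,
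$$F'(a)(B_X)\subset r^{-1}\bigl(F(U)-F(a)\bigr)+\delta B_Z,$$
so $F'(a)$ is weakly compact by Grothendieck's lemma. Thus Theorems A and B contain the theorem of [DMP]. Theorem B is stronger even for polynomials: it applies to polynomials $P$ for which $P(B_X)$ is dense in $B_X$ (Example 7.2).

The underlying principle is an exact characterization.

**Theorem C.** *Let $G:X\to Y$ be any norm-one operator, $\Omega\subset X$ open, and $F:\Omega\to Z$ Fréchet differentiable. The following are equivalent.*

1. *$F'(a)$ is $G$-strong Daugavet for every $a\in\Omega$.*
2. *The map $u\mapsto F(a+ru)$ is $G$-strong Daugavet whenever $r>0$ and $a+rU\subset\Omega$.*

So every class of strong Daugavet operators, such as the narrow operators of [KSW], yields a nonlinear Daugavet equation.

Section 5 examines how far the differentiability assumption can be relaxed. Section 6 extends the result of [DMP] on the weak operator Daugavet property. Section 7 contains the examples and answers two questions from [DMP].

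### 1.3. Method

The proof in [DMP] uses Davie–Gamelin averaging, which needs multilinear forms. We instead move from a point $y$ by small steps $h(u-y)$. Each $u$ is chosen so that the current derivative almost annihilates $u-y$, and so that the norms of the successive vectors $hu$ almost add up. Ekeland's principle replaces the transfinite iteration of these steps.

The successive choice of almost codirected vectors comes from [S] and [DMP]. The idea of increasing the norm while keeping a smooth function under control is classical in the theory of rough norms; see Leach and Whitfield [LW] and [DGZ]. We do not use the theorem of [DMP] or Shvidkoy's lemma.

## 2. Preliminaries

Throughout, $\|G\|=1$. We need three elementary facts.

**(D1)** If $e\in S_Y$ and $s\ge0$, then $D(e,\varepsilon/(1+s))\subset D(se,\varepsilon)$. This follows from the identity $se+Gu=(1+s)(e+Gu)-e-sGu$.

**(D2)** If $u_1,\dots,u_k\in B_X$ and $\|w+\sum_iGu_i\|>\|w\|+k-\varepsilon$, then every convex combination $\sum_i\lambda_iu_i$ lies in $D(w,\varepsilon)$. To see this, subtract $\sum_i(1-\lambda_i)Gu_i$, which has norm at most $k-1$.

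**(D3)** $D(w,\varepsilon)$ is relatively weakly open in $B_X$, since the norm is weakly lower semicontinuous.

By [KSSW, Lemma 2.2] and [BK, Theorem 2.1], $G$ is a Daugavet center if and only if $\sup_{u\in S}\|e+Gu\|=2$ for every $e\in S_Y$ and every slice $S$ of $B_X$. By (D1), this is equivalent to
$$\text{every set } D(w,\varepsilon)\text{ meets every slice of }B_X. \tag{2.1}$$

For an operator $T:X\to Z$, put
$$K_T=\bigcap_{w\in Y,\ \varepsilon>0}\overline{T(D(w,\varepsilon))}.$$
By (D3), $U\cap D(w,\varepsilon)$ is norm dense in $D(w,\varepsilon)$. Hence $T$ is $G$-strong Daugavet exactly when $T(B_X)\subset K_T$.

**Lemma 2.1.** *The set $K_T$ is convex. If $G$ is a Daugavet center, every bounded real-linear functional $\varphi:X\to\mathbb R$ is $G$-strong Daugavet.*

*Proof.* Let $k_1,k_2\in K_T$ and fix $w,\varepsilon$. Choose $u_1\in D(w,\varepsilon/2)$ and then $u_2\in D(w+Gu_1,\varepsilon/2)$, with $Tu_i$ as close to $k_i$ as we wish. By (D2), the segment $[u_1,u_2]$ lies in $D(w,\varepsilon)$. This proves convexity.

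If $G$ is a Daugavet center, (2.1) gives $\pm\|\varphi\|\in K_\varphi$. Hence $\varphi(B_X)\subset K_\varphi$. ∎

For $G=\mathrm{Id}$, Definition 3.1 of [KSW] amounts, by (D1) and normalization, to $T(S_X)\subset K_T$. By convexity it agrees with ours.

**Lemma 2.2.** *If $F:U\to Y$ is bounded and $G$-strong Daugavet, then $\|G+F\|_\infty=1+\|F\|_\infty$.*

*Proof.* Given $y\in U$ and $\varepsilon>0$, choose $z\in U\cap D(F(y),\varepsilon)$ with $\|F(z)-F(y)\|<\varepsilon$. Then $\|Gz+F(z)\|>\|F(y)\|+1-2\varepsilon$. This proves one inequality, and the other is trivial. ∎

## 3. Proofs of Theorems C and A

We use Ekeland's principle [E] in the following form. Let $g$ be continuous and bounded below on a complete metric space $(M,d)$, let $p_0\in M$ and let $\eta>0$. Then there is $p\in M$ with $g(p)\le g(p_0)$ and $g(q)\ge g(p)-\eta\, d(p,q)$ for all $q\in M$.

For $0<\tau<1$, put
$$M_\tau=\{(t,v)\in[0,\tau]\times X:\ \|v\|\le t\}.$$

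**Lemma 3.1.** *Let $\Phi:M_\tau\to[0,\infty)$ be continuous. Suppose that for every $(t,v)\in M_\tau$ with $t<\tau$ and every $\eta>0$, there are $h\in(0,\tau-t]$ and $u\in B_X$ with*
$$\Phi(t+h,v+hu)\le\Phi(t,v)+\eta h. \tag{3.1}$$
*Then $\inf_{\|v\|\le\tau}\Phi(\tau,v)\le\Phi(0,0)$.*

*Proof.* The space $M_\tau$ is complete for the metric $\max\{|t-t'|,\|v-v'\|\}$. Fix $\eta>0$. Apply Ekeland's principle to $g(t,v)=\Phi(t,v)-3\eta t$ and $p_0=(0,0)$, obtaining $p=(t,v)$.

If $t<\tau$, then (3.1) gives a point $q\in M_\tau$ with $d(p,q)=h>0$ and $g(q)\le g(p)-2\eta h$. This contradicts the choice of $p$. So $t=\tau$, and $g(p)\le g(p_0)$ gives $\Phi(\tau,v)\le\Phi(0,0)+3\eta$. ∎

We will use the following notation repeatedly. Given $y\in U$, $w\in Y$ and $\varepsilon>0$, fix $\tau\in(0,1)$ with $1-\tau<\varepsilon/4$. On $M_\tau$ define
$$z(t,v)=(1-t)y+v,\qquad \Delta(t,v)=\|w\|+t-\|w+Gv\|.$$
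Then $\Delta\ge0$ and $\Delta(0,0)=0$. Also $z(t,v)\in U$, because $\|z(t,v)\|\le(1-t)\|y\|+t<1$. Moreover,
$$z(t+h,v+hu)=z(t,v)+h(u-y).$$
Finally,
$$\Delta(\tau,v)<\varepsilon/2\quad\Longrightarrow\quad z(\tau,v)\in D(w,\varepsilon), \tag{3.2}$$
since
$$\|w+Gz(\tau,v)\|\ge\|w+Gv\|-(1-\tau)=\|w\|+1-\Delta(\tau,v)-2(1-\tau).$$

**Proof of Theorem C.** (1)⇒(2). After translating and rescaling, we may assume that $a=0$ and $r=1$. Fix $y\in U$, $w\in Y$ and $\varepsilon>0$. The sets $D(w,\varepsilon)$ shrink as $\varepsilon$ decreases, so it suffices to find $z\in U\cap D(w,\varepsilon)$ with $\|F(z)-F(y)\|<\varepsilon$. Put
$$\Phi(t,v)=\|F(z(t,v))-F(y)\|+\Delta(t,v). \tag{3.3}$$
This function is continuous and nonnegative, and $\Phi(0,0)=0$.

To check (3.1), fix $(t,v)$ with $t<\tau$ and $\eta>0$. Write $z=z(t,v)$ and $T=F'(z)$. By Fréchet differentiability there is $h\in(0,\tau-t]$ such that
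$$\|F(z+h(u-y))-F(z)\|\le h\|T(u-y)\|+\eta h/3\qquad\text{for all }u\in B_X. \tag{3.4}$$
With $h$ now fixed, use (1) to choose
$$u\in D\bigl(h^{-1}(w+Gv),\ \eta/3\bigr)\quad\text{with}\quad\|T(u-y)\|<\eta/3.$$
On passing to $(t+h,v+hu)$, the first term of $\Phi$ increases by at most $2\eta h/3$. The second increases by at most $\eta h/3$, because
$$\|w+Gv+hGu\|>\|w+Gv\|+h-\eta h/3.$$
So (3.1) holds. Lemma 3.1 gives $v$ with $\Phi(\tau,v)<\varepsilon/2$, and by (3.2) the point $z(\tau,v)$ is as required.

(2)⇒(1). Let $T=F'(a)$, and fix $y\in U$, $w\in Y$ and $\varepsilon>0$. Choose $r>0$ such that $a+rU\subset\Omega$ and
$$\|F(a+ru)-F(a)-rTu\|\le\varepsilon r\qquad(u\in U).$$
By (2), there is $u\in U\cap D(w,\varepsilon)$ with $\|F(a+ru)-F(a+ry)\|<\varepsilon r$. Then $\|Tu-Ty\|<3\varepsilon$. ∎

**Proof of Theorem A.** Let $V\subset B_X$ be nonempty and open in the smooth topology. It is relatively norm open, so it contains some $y\in U$. There are finitely many generating functions $f_i$ and a number $\gamma>0$ such that
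$$\{g<\gamma\}\subset V,\qquad\text{where } g=\sum_i\bigl(f_i-f_i(y)\bigr)^2. \tag{3.5}$$
The function $g$ is Fréchet differentiable on $U$. By Lemma 2.1 and Theorem C, it is $G$-strong Daugavet. Since $g(y)=0$, some $z\in D(w,\varepsilon)$ satisfies $g(z)<\gamma$, and hence lies in $V$. ∎

## 4. Proof of Theorem B

A set is *weakly precompact* if every sequence in it has a weakly Cauchy subsequence. We use three classical facts.

- By Rosenthal's $\ell_1$ theorem, $T$ fixes no copy of $\ell_1$ if and only if $T(B_X)$ is weakly precompact.
- By Kaplansky's theorem, a point in the weak closure of a set lies in the weak closure of a countable subset.
- A point in the weak closure of a countable weakly precompact set $H$ is the weak limit of a sequence in $H$. This is the theorem of Rosenthal [R] and Bourgain–Fremlin–Talagrand [BFT] on pointwise compact sets of Baire-one functions, applied on the dual ball of $\overline{\operatorname{span}}\,H$.

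The next lemma is linear. For $G=\mathrm{Id}$ it is essentially the theorem of [KSW] that operators fixing no copy of $\ell_1$ are narrow. We prove the form we need.

**Lemma 4.1.** *Let $G$ be a Daugavet center, and suppose that $T:X\to Z$ fixes no copy of $\ell_1$. For every $y\in B_X$, every finite $W\subset Y$ and every $\varepsilon>0$, there is $u\in\bigcap_{w\in W}D(w,\varepsilon)$ with $\|T(u-y)\|<\varepsilon$.*

*Proof.* Let $E\subset Y$ be finite and nonempty, and let $n\in\mathbb N$. By Theorem A and (D3), the set $\bigcap_{w\in E}D(w,1/n)$ is a finite intersection of weakly dense, relatively weakly open subsets of $B_X$. It is therefore weakly dense. Choose a countable subset $C(E,n)$ of it whose weak closure contains $y$.

Closing off in countably many steps, we obtain a countable additive subgroup $\Gamma\supset W$ of $Y$ such that $G(C(E,n))\subset\Gamma$ whenever $E\subset\Gamma$. Write $\Gamma$ as an increasing union of nonempty finite sets $E_n$. The set
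$$H=\{(T(u-y),1/n):\ n\in\mathbb N,\ u\in C(E_n,n)\}\subset Z\oplus\mathbb R$$
is countable and weakly precompact, and its weak closure contains $0$. Hence there are $n_k\to\infty$ and $u_k\in C(E_{n_k},n_k)$ with $T(u_k-y)\to0$ weakly.

By construction, $Gu_k\in\Gamma$ and $\|b+Gu_k\|\to\|b\|+1$ for every $b\in\Gamma$. Passing to a subsequence, we may therefore assume that
$$u_k\in D\Bigl(w+\sum_{i<k}Gu_i,\ 2^{-k}\varepsilon\Bigr)\qquad(w\in W,\ k\ge1).$$
By (D2), all convex combinations of the $u_k$ lie in $\bigcap_{w\in W}D(w,\varepsilon)$. By Mazur's theorem, one of them satisfies $\|T(u-y)\|<\varepsilon$. ∎

**Proof of Theorem B.** By Lemma 2.2, it suffices to show that $F$ is $G$-strong Daugavet. If the exceptional set is empty, this follows at once from Lemma 4.1 and Theorem C.

Otherwise write the exceptional set as $N=\bigcup_{n\ge1}K_n$, with each $K_n\subset U$ nonempty and compact. Fix $y,w,\varepsilon,\tau$ as in Section 3, define $\Phi$ by (3.3), and put $c=1-\|y\|>0$. We add to $\Phi$ a small term that compensates for steps starting in $N$.

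By continuity and compactness,
$$\omega_n(s)=\sup\{\|F(a)-F(k)\|:\ k\in K_n,\ a\in U,\ \|a-k\|\le s\}$$
tends to $0$ as $s\to0$. Choose a continuous nondecreasing function $\rho_n$ on $[0,\infty)$ with $\rho_n(0)=0$ and $\rho_n(ch)\ge\omega_n(2h)$ for all small $h>0$. Put
$$\psi_n=\max\{0,\ 2^{-n-2}\varepsilon-\rho_n\},\qquad d_n(z)=\operatorname{dist}(Gz,G(K_n)),\qquad \Psi(z)=\sum_n\psi_n(d_n(z)).$$
The series converges uniformly, so $\Psi$ is continuous. Also $0\le\Psi\le\varepsilon/4$.

We check (3.1) for $\widetilde\Phi(t,v)=\Phi(t,v)+\Psi(z(t,v))$. Fix $(t,v)$ with $t<\tau$ and $\eta>0$, and write $z=z(t,v)$. Choose $T$ and $h\in(0,\tau-t]$ as follows.

- If $z\notin N$, let $T=F'(z)$ and choose $h$ so that (3.4) holds.
- If $z\in K_m$, then $d_m(z)=0$. Let $T=0$ and choose $h$ so small that $\psi_m(0)-\psi_m(ch)\ge\omega_m(2h)$.

Each $\psi_n$ is nonincreasing. So in both cases, for all $u\in B_X$,
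$$\|F(z+h(u-y))-F(z)\|+\sum_n\psi_n(d_n(z)+ch)\le\Psi(z)+h\|T(u-y)\|+\eta h/3. \tag{4.1}$$

Lemma 4.1 gives a net $(u_\alpha)$ in $B_X$ such that $\|T(u_\alpha-y)\|\to0$ and
$$\|b+hGu_\alpha\|\to\|b\|+h\qquad(b\in Y). \tag{4.2}$$
These functions of $b$ are 1-Lipschitz, so the convergence is uniform on compact sets. Apply it to the vectors $b=G(z-k)-hGy$ with $k\in K_n$, whose norms are at least $d_n(z)-h\|y\|$. We obtain
$$\liminf_\alpha d_n(z+h(u_\alpha-y))\ge d_n(z)+ch\qquad\text{for every }n.$$
Since the series defining $\Psi$ converges uniformly, it follows that
$$\limsup_\alpha\Psi(z+h(u_\alpha-y))\le\sum_n\psi_n(d_n(z)+ch).$$
Taking $b=w+Gv$ in (4.2) gives $\Delta(t+h,v+hu_\alpha)\to\Delta(t,v)$. Combining these facts with (4.1),
$$\limsup_\alpha\widetilde\Phi(t+h,v+hu_\alpha)\le\widetilde\Phi(t,v)+\eta h/3.$$
So (3.1) holds for some $u_\alpha$.

Since $\widetilde\Phi(0,0)\le\varepsilon/4$, Lemma 3.1 gives $v$ with $\Phi(\tau,v)\le\widetilde\Phi(\tau,v)<\varepsilon/2$. Then $\|F(z(\tau,v))-F(y)\|<\varepsilon$, and $z(\tau,v)\in U\cap D(w,\varepsilon)$ by (3.2). ∎

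## 5. How much differentiability is needed

In this section $G=\mathrm{Id}$. In Theorem B, "Fréchet" cannot be replaced by "Gâteaux", and "$\sigma$-compact" cannot be replaced by "closed and nowhere dense".

**Proposition 5.1.** *Let $e\in S_X$. In each of the following cases there is a Lipschitz function $f:X\to[0,1]$ with the stated property such that $F=f(\cdot)e$ satisfies $\|F\|_\infty=1$ and $\|\mathrm{Id}+F\|_\infty\le3/2$.*

*(a) $X$ is separable, and $f$ is Gâteaux differentiable everywhere.*

*(b) $X$ is arbitrary, and $f$ is locally constant outside a closed nowhere dense set.*

*Proof.* It suffices to have $f(0)=1$ and $f(z)=0$ for $\|z\|\ge1/2$.

For (a), take an equivalent Gâteaux smooth norm $\nu\ge2\|\cdot\|$, which exists by separability [DGZ]. Put $f=\beta\circ\nu$, where $\beta:\mathbb R\to[0,1]$ is smooth, equals $1$ near $0$ and vanishes on $[1,\infty)$.

For (b), take a closed nowhere dense set $C\subset[1/4,1/2]$ of Lebesgue measure $|C|>0$, and put $f(z)=\bigl|C\cap[\|z\|,\infty)\bigr|/|C|$. This function is locally constant outside $\{z:\|z\|\in C\}$. ∎

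Fréchet differentiability was needed in (3.4) because $h$ had to be chosen before $u$. In some spaces the order can be reversed. A space has the *perfect Daugavet property* if, for every $e\in S_X$, every slice of $B_X$ contains some $u$ with $\|e+u\|=2$. Examples include the real spaces $C(K)$ with $K$ having no $G_\delta$-points, and $\mathrm{Lip}_0(M)$ with $M$ a complete length space [ALMR].

**Theorem 5.2.** *If $X$ has the perfect Daugavet property, then $\|\mathrm{Id}+F\|_\infty=1+\|F\|_\infty$ for every continuous Gâteaux differentiable $F:U\to X$ with relatively weakly compact range.*

*Proof.* First let $f:U\to\mathbb R$ be continuous and Gâteaux differentiable. With the notation of Section 3, put
$$\Phi(t,v)=\max\{0,\ f(y)-f(z(t,v))\}+\Delta(t,v).$$
Fix $(t,v)$ with $t<\tau$ and $\eta>0$. Write $z=z(t,v)$ and $w+v=se$, with $s\ge0$ and $e\in S_X$. Choose $u\in B_X$ with $f'(z)(u-y)>-\eta$ and $\|e+u\|=2$.

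Then $\|se+hu\|=s+h$ for all $h\ge0$, so $\Delta(t+h,v+hu)=\Delta(t,v)$. For small $h>0$ we also have $f(z+h(u-y))>f(z)-\eta h$. Thus (3.1) holds, and Lemma 3.1 and (3.2) give
$$\sup_{U\cap D(w,\varepsilon)}f=\sup_Uf\qquad(w\in X,\ \varepsilon>0). \tag{5.1}$$

The set $K=\overline{\operatorname{conv}}\,F(U)$ is weakly compact, so it is the closed convex hull of its denting points [B]. Choose a denting point $w$ with $\|w\|>\|F\|_\infty-\varepsilon$. Choose a real functional $\varphi$ and $\alpha<\varphi(w)$ such that $\{k\in K:\varphi(k)>\alpha\}$ has diameter less than $\varepsilon$.

Since $\sup_U\varphi\circ F=\sup_K\varphi>\alpha$, (5.1) gives $z\in U\cap D(w,\varepsilon)$ with $\varphi(F(z))>\alpha$. Then $\|F(z)-w\|<\varepsilon$, and hence $\|z+F(z)\|>1+\|F\|_\infty-3\varepsilon$. ∎

## 6. The weak operator Daugavet property

We follow the formulation in [DMP]. Let $x_1,\dots,x_n,x'\in B_X$ and $\varepsilon>0$. Denote by $\mathrm{OF}(x_1,\dots,x_n;x',\varepsilon)$ the set of $u\in B_X$ for which some linear contraction $R:X\to X$ satisfies $\|Rx_i-x_i\|<\varepsilon$ for all $i$ and $\|Ru-x'\|<\varepsilon$.

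The space has the *weak operator Daugavet property* if each such set meets each slice of $B_X$. Hamad [H] showed that this is strictly stronger than the Daugavet property. In [DMP] it is proved that these sets are then dense for the weak polynomial topology.

**Theorem 6.1.** *If $X$ has the weak operator Daugavet property, every set $\mathrm{OF}(x_1,\dots,x_n;x',\varepsilon)$ is dense in $B_X$ for the smooth topology.*

*Proof.* Put
$$\rho(b)=\inf_{\|S\|\le1}\max\{\|Sx_1-x_1\|,\dots,\|Sx_n-x_n\|,\|Sb-x'\|\},$$
where $S$ ranges over the linear contractions on $X$. This function is 1-Lipschitz and $\rho(x')=0$. The set in question is $B_X\cap\{\rho<\varepsilon\}$.

Given a nonempty open set $V$, take $y,g,\gamma$ as in (3.5), and take $\tau$ and $z(t,v)$ as in Section 3. Define
$$\Phi(t,v)=g(z(t,v))+\rho(v+(1-t)x').$$
Fix $(t,v)$ with $t<\tau$ and $\eta>0$. Write $z=z(t,v)$ and $b=v+(1-t)x'\in B_X$. Choose $h\in(0,\tau-t]$ such that
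$$g(z+h(u-y))\le g(z)+hg'(z)(u-y)+\eta h/3\qquad(u\in B_X).$$
Put $\delta=\eta h/9$. Choose $u\in\mathrm{OF}(x_1,\dots,x_n,b,x';x',\delta)$ with $g'(z)(u-y)<\eta/3$, and let $R$ be a corresponding contraction.

Then $\|R(b+h(u-x'))-b\|<3\delta$. Using $SR$ in place of $S$ in the definition of $\rho$ gives
$$\rho(b+h(u-x'))\le\rho(b)+3\delta.$$
Thus (3.1) holds. Since $\Phi(0,0)=0$, Lemma 3.1 gives $v$ with $\Phi(\tau,v)<\min\{\gamma,\varepsilon/2\}$. Then $z(\tau,v)\in V$ and $\rho(z(\tau,v))<\varepsilon/2+2(1-\tau)<\varepsilon$. ∎

## 7. Examples and two questions

Throughout this section $X=L_1[0,1]$, real or complex. This space has the Daugavet property.

**Example 7.1 (the smooth topology is strictly finer).** Let $(r_n)$ be the Rademacher functions. Let $\beta\in C^\infty(\mathbb R)$ vanish on $[-1/2,1/2]$, with $\beta(1)=1$, and put
$$f(x)=\sum_n\beta\Bigl(\operatorname{Re}\int xr_n\Bigr).$$
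Since $\int xr_n\to0$ for each $x$ and $\|r_n\|_\infty=1$, the sum is locally finite. So $f$ is $C^\infty$ on $X$, with $f(0)=0$ and $f(r_n)=1$.

On the other hand, $r_n\to0$ weakly. Scalar polynomials on $L_1$ are weakly sequentially continuous by the Dunford–Pettis property [Di, Proposition 2.34]. Thus $r_n\to0$ in the weak polynomial topology but not in the smooth topology. In particular, $f$ is not a uniform limit of polynomials on $B_X$.

**Example 7.2 (new polynomials).** Let $(I_n)$ be disjoint intervals of positive length, let $a_n(x)=\int_{I_n}x$, and let $(g_n)$ be dense in $B_X$. Put $P(x)=\sum_na_n(x)^2g_n$.

Each derivative $P'(x)=2\sum_na_n(x)\,a_n\otimes g_n$ is compact, because $\sum_n|a_n(x)|\le\|x\|$. So Theorem B applies. However, $P(\mathbf 1_{I_n}/|I_n|)=g_n$, so $P(B_X)$ is dense in $B_X$.

The introduction of [DMP] asks whether Bourgain's lemma holds for the weak polynomial topology. That is, must every nonempty relatively open subset of the ball contain a convex combination of slices? The answer is no.

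**Proposition 7.3.** *There is a nonzero 2-homogeneous scalar polynomial $p$ on $L_1[0,1]$ such that $\inf_W|p|=0$ for every convex combination $W$ of slices of $B_X$. Hence $\{x\in B_X:|p(x)|>\|p\|/2\}$ contains no convex combination of slices.*

*Proof.* Let $C\subset[0,2]$ be closed, nowhere dense and of positive measure. Put
$$p(x)=\int_0^1\!\!\int_0^1\mathbf 1_C(s+t)\,x(s)x(t)\,ds\,dt.$$
Then $p(\mathbf 1)>0$.

We claim that any two sets $A,A'\subset[0,1]$ of positive measure have subsets of positive measure whose sumset misses $C$. The convolution $\mathbf 1_A*\mathbf 1_{A'}$ is continuous and nonzero, so it is positive on an interval disjoint from $C$. Hence $A\times A'$ meets the open set $\{(s,t):s+t\notin C\}$ in positive measure. That set is a countable union of open rectangles, so one of them, $I\times J$, satisfies $|A\cap I|>0$ and $|A'\cap J|>0$. This proves the claim.

Let $W=\sum_{i=1}^m\lambda_iS_i$ and $\delta>0$. Slices are convex, so by repeating them we may assume that $\lambda_i\le\delta$ for all $i$. Write $S_i=\{x\in B_X:\operatorname{Re}\int g_ix>\alpha_i\}$ with $g_i\in L_\infty$. Each set $\{|g_i|>\alpha_i\}$ has positive measure.

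Applying the claim successively to all pairs, choose sets $A_i\subset\{|g_i|>\alpha_i\}$ of positive measure with $(A_i+A_j)\cap C=\emptyset$ for $i\ne j$. Let $\theta_i$ be a measurable unimodular function with $\theta_ig_i=|g_i|$. Then $x_i=\theta_i\mathbf 1_{A_i}/|A_i|$ lies in $S_i$. All mixed terms in $p(\sum_i\lambda_ix_i)$ vanish, so
$$\Bigl|p\Bigl(\sum_i\lambda_ix_i\Bigr)\Bigr|\le\sum_i\lambda_i^2\le\delta. \qquad ∎$$

At the end of Section 2.2 of [DMP], the authors consider a polynomial $Q$ satisfying $\|Q+R\|_\infty=\|Q\|_\infty+\|R\|$ for all rank-one linear operators $R$. They ask whether the same equation must hold for all rank-one polynomials. The answer is again no.

**Proposition 7.4.** *Put $a(x)=\int_0^{1/2}x$ and $b(x)=\int_{1/2}^1x$, and let*
$$Q(x)=\bigl(a(x)^2+b(x)^2\bigr)x,\qquad P(x)=2a(x)b(x)\mathbf 1.$$
*Then $\|Q\|_\infty=1$ and $\|Q+R\|_\infty=1+\|R\|$ for every rank-one linear operator $R$. However, $\|P\|_\infty=1/2$ and $\|Q+P\|_\infty\le1$.*

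*Proof.* On $B_X$ we have $|a|+|b|\le1$. This gives $\|P\|_\infty=1/2$, attained at $\mathbf 1$, and
$$\|Q(x)\|+\|P(x)\|\le\bigl(|a(x)|+|b(x)|\bigr)^2\le1.$$

Let $Rx=(\int gx)\,w$ with $g\in L_\infty$ and $w\in L_1$. Choose $\lambda$ in the essential range of $g$ with $|\lambda|=\|g\|_\infty$. Choose sets $A_n\subset\{|g-\lambda|<1/n\}$ with $0<|A_n|\to0$, each contained in one half of $[0,1]$.

For $x_n=\mathbf 1_{A_n}/|A_n|$ we have $Q(x_n)=x_n$ and $c_n:=\int gx_n\to\lambda$. Therefore $\|Q\|_\infty=1$ and
$$\|Q(x_n)+Rx_n\|\ge1+|c_n|\Bigl(\|w\|-2\int_{A_n}|w|\Bigr)\longrightarrow1+\|R\|. \qquad ∎$$
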